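# A short proof of Welk's classification of differential calculi on quantum spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** Welk classified two kinds of covariant first order differential calculi on the quantum sphere $S_q^{2N-1}$: the $*$-calculi freely generated by the differentials of the coordinates, and the calculi with one invariant relation. We prove both theorems by one argument, which reduces them to the description of two operators on a space of dimension at most three.

## Introduction

**Previous work.** The two classifications are Theorems 1 and 3 of [W]. They assert existence for $N\ge2$ and completeness for $N\ge4$. Following Apel and Schmüdgen [AS], Welk decomposes tensor products in all polynomial degrees to obtain an ansatz with 20 unknowns. For the first theorem he then solves a system of 39 equations. The derivation of these equations and the final verification of the solutions are left to direct calculation. The second theorem needs a separate calculation. Schmüdgen [S] constructed some of the calculi by induction from $GL_q(N)$. I know of no other proof of the classification.

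Studying a covariant calculus through its fibre at the counit is a standard idea. It is due to Woronowicz [Wo] for quantum groups and to Hermisson [H] for homogeneous spaces, building on Takeuchi [T]; see also [HK]. The formula for the differential in §3 comes from [H]. We use none of the theorems of these papers.

**What is new.** We determine the fibre directly from the relations of the sphere. Three conditions, (D1)–(D3) below, replace the system of equations. They are necessary and sufficient, and they are solved by choosing roots of a polynomial of degree at most three. Existence and the $*$-property are proved in full, without multiplying any $R$-matrices.

The argument also classifies the free calculi without the $*$-assumption. Three formulas in [W] are printed with a missing factor $q^{2N}$, and §6 corrects them.

Besides the definitions and standard identities recalled in §1, the only outside input is the textbook decomposition of products of two vector or covector representations, stated in §4.

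## 1. Setting and statement

Let $q\in\mathbb R\setminus\{0,\pm1\}$ and $N\ge2$, and put $\sigma=q^2+q^4+\dots+q^{2N-2}$. **The indices $k,l,s,t$ run over $1,\dots,N$, while $i,j$ run over $2,\dots,N$.** The letters $\mu,\nu$ denote signs. As exponents of scalars they mean $\pm1$.

Let $A=\mathcal O(SU_q(N))$, with generators $u^k_l$. The quantum sphere [VS] is the subalgebra $X$ generated by
$$z_k^+=z_k=u^1_k,\qquad z_k^-=z_k^*=S(u^k_1).$$
It satisfies $\Delta X\subset X\otimes A$ and $\varepsilon(z_k^\mu)=\delta_{k1}$. Write $a=a_+=z_1$ and $b=a_-=z_1^*$. With the index 1 separated, the defining relations of $X$ are
$$a_\nu z_i^\mu=q^\nu z_i^\mu a_\nu,\tag{R1}$$
$$1-ab=q^2(1-ba)=\sum_i z_iz_i^*,\tag{R2}$$
$$\begin{gathered}z_iz_j=qz_jz_i,\quad z_j^*z_i^*=qz_i^*z_j^*\quad(i<j),\qquad z_iz_j^*=qz_j^*z_i\quad(i\ne j),\\ z_i^*z_i=z_iz_i^*+(1-q^{-2})\sum_{j>i}z_jz_j^*.\end{gathered}\tag{R3}$$

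Let $V_\mu$ be the span of the $z_k^\mu$, and let $V=V_+\oplus V_-$. Since $S^2(u^k_l)=q^{2k-2l}u^k_l$, the tensors
$$\Psi_+=\sum_k z_k\otimes z_k^*,\qquad \Psi_-=\sum_k q^{-2k}z_k^*\otimes z_k$$
are invariant. Their products in $X$ are $1$ and $q^{-2}$. The bilinear form $g^{\mu\nu}_{kl}=g(z_k^\mu,z_l^\nu)$ given by
$$g^{+-}_{kl}=q^{2k}\delta_{kl},\qquad g^{-+}_{kl}=q^{2N}\delta_{kl},\qquad g^{++}=g^{--}=0$$
is also invariant.

Let $\hat R$ be the usual $R$-matrix. Its nonzero entries are $\hat R^{kk}_{kk}=q$, $\hat R^{lk}_{kl}=1$ for $k\ne l$, and $\hat R^{kl}_{kl}=q-q^{-1}$ for $k<l$. Its inverse is $\hat R-(q-q^{-1})$. The RTT relations give comodule maps
$$z_k^\mu\otimes z_l^\nu\mapsto\sum_{s,t}(T_{\mu\nu})^{st}_{kl}\,z_s^\nu\otimes z_t^\mu,$$
where
$$(T_{++})^{st}_{kl}=(\hat R^{-1})^{st}_{kl},\quad (T_{--})^{st}_{kl}=\hat R^{lk}_{ts},\quad (T_{+-})^{st}_{kl}=q^{2l-2s}(\hat R^{-1})^{tl}_{sk},\quad (T_{-+})^{st}_{kl}=\hat R^{ks}_{lt}.$$
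These are Welk's $\hat R^-,\check R,\grave R^-,\acute R$. We need only the entries of $T=T_{\mu\nu}$ that have an upper index 1. All of them vanish except
$$T^{11}_{11}=q^{-\mu},\qquad T^{1i}_{i1}=T^{i1}_{1i}=1,\qquad T^{i1}_{i1}=\delta_{\mu\nu}(q^{-\mu}-q^\mu).\tag{1}$$

A *calculus* is an $X$-bimodule $\Gamma$ with a derivation $d:X\to\Gamma$ such that $\Gamma=X\,dX$. It is *covariant* if $\Gamma$ has a right $A$-coaction for which $d$ and both actions are colinear. It is a *$*$-calculus* if $\sum x\,dy=0$ implies $\sum d(y^*)x^*=0$. Put
$$\Omega_+=\sum_k z_k\,dz_k^*,\qquad \Omega_-=\sum_k q^{-2k}z_k^*\,dz_k,\qquad e=q^2\Omega_-,\qquad f=\Omega_+.$$

Call a covariant calculus *admissible* if the map $X\otimes V\to\Gamma$, $x\otimes y\mapsto x\,dy$, is onto with kernel $X\Psi_0$ for some $\Psi_0\in\mathbb C\Psi_++\mathbb C\Psi_-$. The case $\Psi_0=0$ is Welk's free case. The case $\Psi_0\neq0$ is his case of one invariant relation $\Omega_0=0$, where $\Omega_0$ is the corresponding combination of $\Omega_\pm$.

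Consider the following list, with complex parameters and $\omega,c,\zeta\ne0$.

| Type | Relation | $\xi,\eta$ | $w$ | $e'$ | $f'$ |
|---|---|---|---|---|---|
| I | none | roots of $(x-1)(x^2-\beta x+\omega)$, possibly equal | $0$ | $\beta e+\omega f$ | $(e+\beta f)/\omega$ |
| II | none | $\xi=\eta\in\{1,\zeta\}$ | $c(e+\zeta f)$ | $\zeta e+(\zeta\sigma+\frac{\xi}{q^2c})w$ | $\zeta^{-1}\big(f+q^2(\sigma+\frac1{c\xi})w\big)$ |
| III | $e+\zeta f=0$ | $\xi,\eta\in\{1,\zeta\}$ | $0$ | $\zeta e$ | $\zeta^{-1}f$ |
| IV | $\lambda e+q^2f=0$, $\lambda\ne q^4$ | $\xi=\eta=1$ | $-(e+q^{-2}f)/\sigma$ | $q^{-2}e$ | $q^2f$ |

In type IV we allow $\lambda=\infty$, meaning $e=0$, and count this value as real. Put $\xi_+=\xi$, $\xi_-=\eta$, and
$$\begin{gathered}\theta_{++}=e'+(1-\xi-q^{-2}\xi)e,\qquad \theta_{--}=f'+(1-\eta^{-1}-q^2\eta^{-1})f,\\ \theta_{+-}=\theta_{-+}=-\xi^{-1}e-\eta f-q^2(1+\sigma)w.\end{gathered}\tag{2}$$

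**Theorem.**

**(a)** *For $N\ge2$, each entry of the list defines an admissible calculus with the stated relation and with*
$$dz_k^\mu\cdot z_l^\nu=(\xi_\mu/q)^\nu\sum_{s,t}(T_{\mu\nu})^{st}_{kl}\,z_s^\nu\,dz_t^\mu+(\xi_\nu^\mu-1)\,z_k^\mu\,dz_l^\nu+z_k^\mu z_l^\nu\,\theta_{\mu\nu}+g^{\mu\nu}_{kl}\,w.\tag{3}$$
*Different entries give non-isomorphic calculi.*

**(b)** *For $N\ge4$, every admissible calculus is isomorphic to one of these.*

**(c)** *For $N\ge2$, a calculus in the list is a $*$-calculus if and only if $\eta=\bar\xi$ and its remaining parameters (among $\beta,\omega,c,\zeta,\lambda$) are real.*

Welk's two theorems follow by renaming the parameters, which we do in §6.

## 2. The finite-dimensional problem

In this section $e,f,w$ are abstract vectors. They become the one-forms of the same names in §3. Operators act on the right.

Let $M_0=\mathbb Cv\oplus W$ be a vector space with operators $a,b$ that preserve $W$. Assume that $W$ is spanned by
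$$e=va-v,\qquad f=vb-v.$$
Let $w\in W$, and let $\phi_\pm$ be linear forms on $M_0$ with $\phi_\pm(v)=1$. We call these objects, together with nonzero scalars $\xi_\pm$, a *datum* if for all $m\in M_0$ and all signs
$$\phi_\mu(ma_\nu)=\xi_\mu^\nu\,\phi_\mu(m),\tag{D1}$$
$$m(1-ab)=q^2m(1-ba)=q^2\sigma\,\phi_\mu(m)\,w,\tag{D2}$$
$$wa_\nu=(q^{-2}\xi_\mu)^\nu\,w.\tag{D3}$$

**Lemma 1.** *Let $M_0,a,b,w,\phi_\pm$ be as above, without assuming (D1)–(D3). Let $E_\mu$ have basis $e_2^\mu,\dots,e_N^\mu$, and let $\gamma_{\mu\nu}$ be scalars. The rules*
$$mz_i^\mu=\phi_\mu(m)e_i^\mu\quad(m\in M_0),\qquad e_i^\mu a_\nu=\gamma_{\mu\nu}e_i^\mu,\qquad e_i^\mu z_j^\nu=g_{ij}^{\mu\nu}w\tag{4}$$
*make $M=M_0\oplus E_+\oplus E_-$ a right $X$-module if and only if $\gamma_{\mu\nu}=(\xi_\mu/q)^\nu$ for nonzero scalars $\xi_\pm$ satisfying (D1)–(D3).*

*Proof.* Applying $z_Nz_N^*=z_N^*z_N$ to $e_N^\pm$ and to $m\in M_0$ gives
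$$\phi_\pm(w)=0,\qquad \phi_+(m)w=\phi_-(m)w.$$
These identities also follow from (D1) and (D2). For the first, apply $\phi_\mu$ to (D2) with $m=v$. So we may assume them in both directions.

Then each product $z_i^\mu z_j^\nu$ kills $E_\pm$ and sends $m$ to $g_{ij}^{\mu\nu}\phi_+(m)w$. Hence (R3) holds, because $q^{2N}=q^{2i}+(1-q^{-2})\sum_{j>i}q^{2j}$.

Relation (R2) on $E_\mu$ says $\gamma_{\mu+}\gamma_{\mu-}=1$, which means $\gamma_{\mu\nu}=(\xi_\mu/q)^\nu$ for some $\xi_\mu\ne0$. Given this, (R1) on $M_0$ is (D1), (R2) on $M_0$ is (D2), and (R1) on $E_\pm$ is (D3). ∎

**Lemma 2.** *The data with $W\ne0$ are exactly the entries of the list, where $e'=ea$, $f'=fb$, and the column "Relation" gives the linear dependence between $e$ and $f$.*

*Proof.* For $m=v$, condition (D2) reads
$$eb=-f-q^2\sigma w,\qquad fa=-e-\sigma w.\tag{5}$$
Also, (D1) determines $\phi_\mu$ from $\xi_\mu$. So the columns of the list determine the datum.

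*Case $w=0$.* Condition (D2) says $b=a^{-1}$. Thus $M_0=\mathbb C[x^{\pm1}]/(p)$, with $v=1$ and $a=x$. Here $p$ is monic of degree $1+\dim W\le3$, with $p(0)\ne0$ and $p(1)=0$. Condition (D1) says that $\xi_\mu$ is a root of $p$ and that $\phi_\mu$ is evaluation at $\xi_\mu$. Conversely, any such polynomial and roots give a datum, with $W=(x-1)M_0$.

If $p=(x-1)(x^2-\beta x+\omega)$, then $a+\omega b=\beta$ on $W$, and (5) gives type I. If $p=(x-1)(x-\zeta)$, then $a=\zeta$ on $W$, and (5) gives type III.

*Case $w\ne0$.* Condition (D3) gives $\xi=\eta$. Moreover, $M_0/\mathbb Cw$ is a datum of the kind just described.

If $\dim W=1$, the quotient has $p=x-1$, so $\xi=1$. Then $a=q^{-2}$ and $b=q^2$ on $W=\mathbb Cw$. Condition (D2) holds on $W$, and both equations (5) say $\sigma w=-(e+q^{-2}f)$. Thus we get a datum for each relation between $e$ and $f$ that leaves this vector nonzero. This is type IV.

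If $\dim W=2$, the quotient has type III. Hence $w=c(e+\zeta f)$ with $c\zeta\ne0$, and $\xi\in\{1,\zeta\}$. Now (5) and (D3) determine $a$ on the basis $v,f,w$ and $b$ on the basis $v,e,w$. This gives type II.

Conversely, define $a$ and $b$ in this way. Modulo $w$ they have type III, which supplies $\phi_+=\phi_-$ satisfying (D1). Condition (D2) holds for $v$ and $w$ by construction. Furthermore,
$$vb(1-ab)=v(1-ba)b=q^2\sigma\xi^{-1}w,\qquad va(1-ba)=v(1-ab)a=\sigma\xi w.$$
Since $v,vb,w$ and $v,va,w$ are both bases, (D2) holds on $M_0$. ∎

## 3. Existence: proof of (a)

Fix an entry of the list, and let $M$ be its module from Lemma 1. Give $P=M\otimes A$ the coaction $\mathrm{id}\otimes\Delta$ and the bimodule structure
$$x(m\otimes h)y=my_{(1)}\otimes xhy_{(2)}\qquad(x,y\in X).$$
Both actions are colinear, and the elements $[m]=m\otimes1$ are invariant. Hence
$$dx=[v]x-x[v]$$
defines a covariant calculus $\Gamma_M=X\,dX\subset P$.

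Let $\mathrm{ev}=\mathrm{id}\otimes\varepsilon:P\to M$, so that $\mathrm{ev}(x[m]y)=\varepsilon(x)\,my$. Since $(\mathrm{ev}\otimes\mathrm{id})(\mathrm{id}\otimes\Delta)=\mathrm{id}$, we have the following principle.

> **(E)** A subcomodule of $P$ on which $\mathrm{ev}$ vanishes is zero. In particular, colinear maps into $P$ that agree after evaluation are equal.

For example, (E) gives the following identities between invariant elements:
$$\sum_k q^{2-2k}z_k^*[m]z_k=[ma],\qquad \sum_k z_k[m]z_k^*=[mb].\tag{6}$$
Taking $m=v$ gives $q^2\Omega_-=[e]$ and $\Omega_+=[f]$. This identifies the vectors of $W$ with the one-forms of §1.

**Commutation rules.** Define
$$m_{\mu\nu}=v\big(a_\mu a_\nu-q^{-\mu}(\xi_\mu/q)^\nu a_\mu-\xi_\nu^\mu a_\nu\big)-g^{\mu\nu}_{11}w\in M_0.$$
We claim that
$$[v]z_k^\mu z_l^\nu=(\xi_\mu/q)^\nu\sum_{s,t}T^{st}_{kl}\,z_s^\nu[v]z_t^\mu+\xi_\nu^\mu\,z_k^\mu[v]z_l^\nu+z_k^\mu z_l^\nu[m_{\mu\nu}]+g^{\mu\nu}_{kl}[w].\tag{7}$$
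Both sides are colinear in $z_k^\mu\otimes z_l^\nu$, so it suffices to evaluate them using (1). For $(k,l)=(1,1)$ we get the definition of $m_{\mu\nu}$. For $(1,j)$, $(i,1)$ and $(i,j)$ we get, respectively,
$$va_\mu z_j^\nu=\xi_\nu^\mu e_j^\nu,\qquad e_i^\mu a_\nu=(\xi_\mu/q)^\nu e_i^\mu,\qquad e_i^\mu z_j^\nu=g^{\mu\nu}_{ij}w.$$
These hold by (4) and (D1), which proves (7).

Put $M'=W\oplus E_+\oplus E_-$ and $\partial y=vy-\varepsilon(y)v\in M'$. Then
$$x[v]y=xy[v]+x\,dy,\qquad x\,dy=\partial y_{(1)}\otimes xy_{(2)}\in M'\otimes A.\tag{8}$$
Project (7) onto $M'\otimes A$ along $v\otimes A$ and apply the Leibniz rule. The result is (3), with $\theta_{\mu\nu}$ equal to the $W$-component of $m_{\mu\nu}$. This component is given by (2), since
$$va^2=v+e+e',\quad vb^2=v+f+f',\quad vab=v-q^2\sigma w,\quad vba=v-\sigma w$$
and $\sigma+q^{2N}=q^2(1+\sigma)$.

**Left module relations.** By (3), $X\,dV$ is a sub-bimodule, so it equals $\Gamma_M$. The map
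$$\Theta:A\otimes V\to V\otimes A,\qquad h\otimes y\mapsto y_{(1)}\otimes hy_{(2)},$$
is bijective, with inverse $y\otimes h\mapsto hS^{-1}(y_{(2)})\otimes y_{(1)}$. It sends $q^2h\Psi_-$ to $a\otimes h$ and $h\Psi_+$ to $b\otimes h$. By (8),
$$x\,dy=(\partial\otimes\mathrm{id})\Theta(x\otimes y)\qquad(x\in X,\ y\in V).$$

Now $\partial a=e$, $\partial b=f$ and $\partial z_i^\mu=e_i^\mu$. Hence the kernel of $X\otimes V\to\Gamma_M$ is $(X\otimes V)\cap A\Psi_0$, where $\Psi_0$ corresponds to the listed relation and is zero in types I and II.

If $\Psi_0\ne0$ and $h\Psi_0\in X\otimes V$, then all $hz_k$ lie in $X$ or all $hz_k^*$ do. In either case
$$h=\sum_k hz_kz_k^*=\sum_k q^{2-2k}hz_k^*z_k\in X.$$
So the kernel is $X\Psi_0$, and $\Gamma_M$ is admissible.

Finally, let $I=X\cap\ker\varepsilon$. By the presentation just found, $\mathrm{ev}$ induces an isomorphism of right modules $\Gamma_M/I\Gamma_M\cong M'$ that takes $dy$ to $\partial y$. Thus the calculus determines its datum. ∎

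## 4. Completeness: proof of (b)

Let $n=N-1\ge3$ and $H=\mathcal O(SU_q(n))$. Let $\pi:A\to H$ be the Hopf quotient with $\pi(u^1_k)=\pi(u^k_1)=\delta_{k1}$. Under the induced $H$-coaction, $a$ and $b$ are invariant. The spans $U_\mu$ of the $z_i^\mu$ are the vector comodule and its dual.

We use the following standard facts, valid because $q$ is not a root of unity [KS, NYM].

- The comodules $U_+$ and $U_-$ are simple and non-isomorphic.
- The quotient of $U_\mu\otimes U_\mu$ by the $q$-commutation relations in (R3) is simple, of dimension $n(n+1)/2$.
- The product $U_\mu\otimes U_{-\mu}$ is the direct sum of the trivial comodule and a simple comodule of dimension $n^2-1$.

Let $\Gamma$ be admissible. Since $\pi|_X=\varepsilon$, the ideal $I$ is an $H$-subcomodule. So $\Gamma/I\Gamma$ is both a right $X$-module and an $H$-comodule. Adjoin an invariant vector $v$ and put
$$M=\mathbb Cv\oplus\Gamma/I\Gamma,\qquad vx=\varepsilon(x)v+\overline{dx}.$$
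By the Leibniz rule, $M$ is a right $X$-module. Its action is $H$-colinear.

Admissibility gives $\Gamma/I\Gamma\cong V/\mathbb C(\varepsilon\otimes\mathrm{id})\Psi_0$. Thus $M=M_0\oplus E_+\oplus E_-$, where $E_\mu\cong U_\mu$ has basis $e_i^\mu=vz_i^\mu$. The invariant part is $M_0=\mathbb Cv\oplus W$, where $W\ne0$ is spanned by $va-v$ and $vb-v$.

By Schur's lemma, $a$ and $b$ preserve $W$ and act on each $E_\mu$ by scalars. For the same reason, $mz_i^\mu=\phi_\mu(m)e_i^\mu$ for $m\in M_0$, where $\phi_\mu$ is a linear form with $\phi_\mu(v)=1$.

Next consider the colinear map
$$U_\mu\otimes U_\nu\to M,\qquad z_i^\mu\otimes z_j^\nu\mapsto vz_i^\mu z_j^\nu=e_i^\mu z_j^\nu.$$
Every simple constituent of $M$ has dimension at most $n$. If $\nu=\mu$, the map factors through a simple comodule of dimension $n(n+1)/2>n$, so it is zero. If $\nu=-\mu$, it kills the summand of dimension $n^2-1>n$, so $e_i^\mu z_j^\nu=g^{\mu\nu}_{ij}w_\mu$ for some $w_\mu\in W$. The relation $z_Nz_N^*=z_N^*z_N$ gives $w_+=w_-$.

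Thus the action has the form (4). By Lemmas 1 and 2, $M$ is the module of an entry of the list.

The coaction of $\Gamma$, followed by reduction modulo $I\Gamma$, sends $x\,dy$ to $\partial y_{(1)}\otimes xy_{(2)}$. By (8), this is a morphism of calculi $\Gamma\to\Gamma_M$. It is bijective, because both sides have the left module presentation $(X\otimes V)/X\Psi_0$. ∎

**Remark.** Allowing an arbitrary invariant $\Psi_0\in X\otimes V$ gives nothing more. Indeed, invariance gives $\Theta\Psi_0=y\otimes1$ with $y=(\varepsilon\otimes\mathrm{id})\Psi_0$. Applying $\mathrm{id}\otimes\pi$ shows that $y$ is $H$-invariant. Hence $y\in\mathbb Ca+\mathbb Cb$, and so $\Psi_0\in\mathbb C\Psi_++\mathbb C\Psi_-$.

## 5. The involution: proof of (c)

Let $J=X[v]X$. By (8), $J=X[v]\oplus\Gamma_M$, and $X[v]$ is free on $[v]$. The antilinear rule
$$(x[v]y)^\dagger=y^*[v]x^*$$
formally sends $x\,dy$ to $-d(y^*)x^*$. So $\Gamma_M$ is a $*$-calculus exactly when $\dagger$ is well defined on $J$.

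**Necessity.** The map $\dagger$ commutes with the two operations in (6). It therefore induces an antilinear map on $M_0$ that fixes $v$ and commutes with $a$ and $b$. This map fixes $e,f,e',f'$ and $w=\sigma^{-1}v(1-ba)$. Hence the parameters among $\beta,\omega,c,\zeta,\lambda$ are real.

Let $m=v(a-\xi)$. Then $\phi_+(m)=0$, so (E) gives $[m]z_k=z_k[ma]$. Apply $\dagger$ and evaluate, with $k=N$:
$$0=m^\dagger az_N^*=\eta(\eta-\bar\xi)\,e_N^-.$$
Thus $\eta=\bar\xi$.

**Sufficiency.** Assume the conditions in (c). Conjugating the coefficients of $v,e,f$ defines an antilinear map $m\mapsto m^\dagger$ on $M_0$. By the list and (5), it fixes $w$ and commutes with $a$ and $b$.

Read each $[m]$, for $m\in M_0$, as a linear combination of the formally self-adjoint expressions
$$[v],\qquad \sum_k q^{2-2k}z_k^*[v]z_k,\qquad \sum_k z_k[v]z_k^*.$$
Its formal adjoint then represents $[m^\dagger]$.

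The relations (7), together with $\Omega_0=0$ when present, are defining relations for the bimodule $J$ on the generator $[v]$. Indeed, (7) reduces every element to the form $x[v]+\sum x_{k\mu}\,dz_k^\mu$. By §3, such an element vanishes only if $x=0$ and the sum is formally a left multiple of $\Omega_0$.

It therefore suffices to check the adjoints of these relations. The relation $\Omega_0=0$ is real, so it is its own adjoint. For (7), fix $\mu,\nu$ and put
$$r=q^{-\mu},\qquad \kappa=(\xi_{-\mu}/q)^\nu,\qquad \chi=\xi_{-\nu}^\mu,$$
$$\tilde m=m_{\mu\nu}^\dagger=v(a_\mu a_\nu-r\kappa a_\mu-\chi a_\nu)-g^{\mu\nu}_{11}w.$$

Since $\Delta$ is a $*$-homomorphism, $x\otimes y\mapsto y^*\otimes x^*$ takes subcomodules of $X\otimes X$ to subcomodules. So (E) applies to the adjoints of (7), and we need only verify their evaluations:
$$\delta_{k1}\delta_{l1}v=\kappa\sum_sT^{s1}_{kl}\,vz_s^{-\nu}+\chi\,\delta_{l1}\,vz_k^{-\mu}+\tilde m\,z_l^{-\nu}z_k^{-\mu}+g^{\mu\nu}_{kl}w.\tag{9}$$

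If $\nu=\mu$, then $\kappa=r\chi$. If $\nu=-\mu$, then $r\kappa=\xi_\nu^\nu$ and $r\kappa\chi=\xi/\eta$, so $r\kappa\chi w=w$ by (D3). In both cases (D1) gives
$$\phi_{-\mu}(\tilde m)=\phi_{-\nu}(\tilde m)=-r\kappa\chi.$$
Using (1) and (4), the right side of (9) is as follows.

- For $(k,l)=(i,j)$, it is $(1-r\kappa\chi)\,g^{\mu\nu}_{ij}w=0$.
- For $(k,l)=(1,j)$, it is $\big(\kappa-r\kappa\chi\,(r\chi)^{-1}\big)e_j^{-\nu}=0$.
- For $(k,l)=(i,1)$, it is $\big(\delta_{\mu\nu}\,\kappa(r-r^{-1})+\chi(1-q^{-\mu-\nu})\big)e_i^{-\mu}=0$.

For $(k,l)=(1,1)$, put $w'=v(1-a_\mu a_{-\mu})\in\mathbb Cw$. By (D2), $ma_\mu a_{-\mu}=m-\phi_\pm(m)w'$ for $m\in M_0$. If $\nu=-\mu$, the right side of (9) is
$$r\kappa\,va_\mu+\chi\,va_\nu+(\tilde m+w')+g^{\mu\nu}_{11}w=va_\mu a_{-\mu}+w'=v.$$
If $\nu=\mu$, it is
$$(1+r^2)\chi\,w'a_{-\mu}+(va_\mu-\chi w')a_{-\mu}=v-w'+r^2\chi\,w'a_{-\mu}=v,$$
where the last step is (D3). This proves (9) and the theorem. ∎

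## 6. Welk's parameters

In Welk's notation, $\mathbf s'_+=\sigma$ and $\mathbf s_+=1+\sigma$. The formulas below are obtained by substitution in the list and in (2).

### Free $*$-calculi: Theorem 1 of [W]

By (c), types I and II each split into two cases, according to whether $\xi=1$.

**Type II, $\xi\ne1$.** Put $\xi=\zeta=q^2\alpha$ and $c=-q^{-2}\tau$. This is $\Gamma_{\alpha\tau}$, with $\alpha\in\mathbb R\setminus\{0,q^{-2}\}$ and $\tau\in\mathbb R\setminus\{0\}$:
$$w=-\tau(\alpha\Omega_++\Omega_-),\qquad \theta_{++}=q^2\alpha^2\theta_{--}=q^2\alpha^2(1-\sigma\tau)\Omega_++q^2(1-\alpha\sigma\tau)\Omega_-.$$

**Type I, $\xi\ne1$.** Put $\xi=\bar\eta=q^2\alpha$, so $\alpha\notin\{0,q^{-2}\}$. For real $\omega\ne0$, the number $\beta=\xi+\omega/\xi$ is real exactly when $\alpha$ is real or $\omega=q^4\alpha\bar\alpha$. This is $\Gamma'_{\alpha\omega}$:
$$\theta_{++}=\omega\Omega_++\big(\omega/\alpha-q^2(\alpha-1)\big)\Omega_-,\qquad \theta_{--}=(q^2\bar\alpha/\omega-\bar\alpha^{-1}+1)\Omega_++q^2\omega^{-1}\Omega_-.$$
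Welk also allows $\tau=0$ in the first family. That calculus is $\Gamma'_{\alpha,\,q^2\alpha^2}$.

**Type I, $\xi=1$.** Put $\beta=\omega\psi$. This is $\Gamma''_{\omega\psi}$, with $\omega\in\mathbb R\setminus\{0\}$ and $\psi\in\mathbb R$:
$$\theta_{++}=\omega\Omega_++(q^2\omega\psi-1)\Omega_-,\qquad \theta_{--}=(\psi-q^2)\Omega_++q^2\omega^{-1}\Omega_-.$$

**Type II, $\xi=1$.** Put $\zeta=\varrho/\tau$ and $c=-q^{-2}\tau$. This is $\Gamma'''_{\varrho\tau}$, with $\varrho,\tau\in\mathbb R\setminus\{0\}$:
$$w=-q^{-2}\varrho\,\Omega_+-\tau\Omega_-,\qquad q^2\zeta^{-1}\theta_{++}=\zeta\theta_{--}=(1-\sigma\varrho)\Omega_++q^2(q^2-\sigma\tau)\Omega_-.$$

### One relation: Theorem 3 of [W]

Write the relation as $\Omega_++\lambda\Omega_-=0$. In type III this means $\zeta=q^2/\lambda$, and the four choices of roots give:

| $(\xi,\eta)$ | $(\zeta,\zeta)$ | $(1,1)$ | $(\zeta,1)$ | $(1,\zeta)$ |
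|---|---|---|---|---|
| Calculus | $\tilde\Gamma_\lambda$ | $\tilde\Gamma'_\lambda$ | $\tilde\Gamma^\bullet_\lambda$ | $\tilde\Gamma^{\bullet\bullet}_\lambda$ |

Their coefficients are
$$\theta_{++}=\zeta(\xi+q^{-2}\xi-\zeta-1)\Omega_+,\quad \theta_{--}=\big(1+\zeta^{-1}-(1+q^2)\eta^{-1}\big)\Omega_+,\quad \theta_{+-}=(\zeta/\xi-\eta)\Omega_+.$$
The four coincide at $\lambda=q^2$, where Welk lists only $\tilde\Gamma'_{q^2}$.

Type IV is $\tilde\Gamma''_\lambda$ for $\lambda\ne q^4$, including $\lambda=0,\infty$:
$$\theta_{++}=\theta_{--}=0,\qquad \theta_{+-}=\frac{\Omega_++q^{2N+2}\Omega_-}{\sigma},\qquad w=-\frac{\Omega_++q^4\Omega_-}{q^2\sigma}.$$
At $\lambda=q^4$ these formulas give $\tilde\Gamma''_{q^4}=\tilde\Gamma'_{q^4}$, which has type III.

By (c), the $*$-calculi among these are exactly $\tilde\Gamma_\lambda$, $\tilde\Gamma'_\lambda$ and $\tilde\Gamma''_\lambda$ with $\lambda$ real, including $\tilde\Gamma''_\infty$. This completes the proof of both of Welk's theorems.

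### Two comments on the text of [W]

**Misprints.** The formulas above agree with the printed ones, except that [W] omits a factor $q^{2N}$ in the following places:

1. the $\delta_{kl}$-terms of $dz_k^*\,z_l$ in $\Gamma_{\alpha\tau}$;
2. the $\delta_{kl}$-term of $dz_k^*\,z_l$ in $\tilde\Gamma''_\lambda$ for $\lambda\ne0,\infty$;
3. all the $\Omega_-$-terms in $\tilde\Gamma''_0$.

These corrections are forced. Differentiating $z_Nz_N^*=z_N^*z_N$ and reducing modulo $I\Gamma$ requires the first two, as does Welk's own equation $d_3=q^{-2N}d_4$. In the third case, differentiating $\sum_k z_kz_k^*=1$ with the printed coefficients would give $(1+\sigma^{-1})(q^2-q^{4-2N})\Omega_-\in I\Gamma$, which is false.

**The case $N=4$.** Here $\Lambda_q^2V_+\cong\Lambda_q^2V_-$, which gives intertwiners absent from the ansatz in [W]. The argument of §4 uses no ansatz and covers this case.
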